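\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}

\title[Denominators of translation lengths on extension graphs]{On the denominators of asymptotic translation lengths: a quadratic bound for all right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every finite connected graph $\Gamma$, the asymptotic translation lengths of the right-angled Artin group $A(\Gamma)$ on its extension graph have a common denominator. This was known when $\Gamma$ has no induced $4$-cycle. More precisely, each length has denominator at most $\min\{2|E(\Gamma)|,2N^2\}$, where $N$ is the maximum degree of $\Gamma$. We construct examples showing that this is optimal up to a constant factor; in particular, no bound linear in the degree or in the number of vertices holds. For graphs without induced $4$-cycles we obtain the bound $N+1$, which is attained for every even $N$. The same results hold for the length spectra of graph products.
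\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An isometry $g$ of a metric space $(X,d)$ moves points at a well-defined average speed
$$\tau(g)=\lim_{n\to\infty}\frac{d(x,g^nx)}{n},$$
the same for every $x\in X$. This number is the \emph{asymptotic translation length} of $g$, and $g$ is \emph{loxodromic} if it is positive. If $X$ is a graph and $g^m$ translates along a bi-infinite geodesic, then $m\tau(g)$ is an integer. So a uniform bound on $m$ gives a common denominator for the lengths of all elements of a group acting on $X$.

Such a bound holds for hyperbolic groups acting on their Cayley graphs, by Gromov \cite{Gro} and Delzant \cite{Del}, and for mapping class groups acting on curve graphs, by Bowditch \cite[Theorem 1.4]{Bow}. For the right-angled Artin group $A(\Gamma)$ of a finite connected simplicial graph $\Gamma$, the role of the curve graph is played by the extension graph $\Gamma^e$ of Kim--Koberda \cite{KK13,KK14}. We denote the set of asymptotic translation lengths of $A(\Gamma)$ on $\Gamma^e$ by $\Spec(A(\Gamma))$.

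Baik--Seo--Shin \cite[Theorems A and C]{BSS} proved that $\Spec(A(\Gamma))\subset\mathbb{Q}$. When $\Gamma$ has girth at least $6$, they also bounded the denominators by the maximum degree of $\Gamma$. Genevois \cite[Theorem 1.4]{Gen} proved rationality for all graph products. He bounded the denominators by $|V(\Gamma)|^{40\omega}$, where $\omega$ is the clique number, under the weaker assumption that $\Gamma$ has no induced $4$-cycle. That assumption makes the quasi-median graph underlying his argument hyperbolic. Without hyperbolicity, he showed using an example of Shepherd \cite{She} that denominators in crossing graphs can be unbounded, even for a group acting geometrically on a median graph. Lee--Lee \cite{LL1,LL2} bounded the positive lengths from below for arbitrary $\Gamma$ and constructed elements of small length. To our knowledge, the existence of a common denominator for arbitrary $\Gamma$ has remained open.\footnote{The introduction of \cite{LL1} quotes the theorem of \cite{BSS} without its girth hypothesis. The hypothesis is present in \cite[Theorem A]{BSS} and in \cite[Theorem 1.2]{LL2}.}

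Our main result is the analogue of Bowditch's theorem with no hypothesis on the cycles of $\Gamma$.

\begin{thmalpha}[Main Theorem]\label{thm:A}
Let $\Gamma$ be a finite connected simplicial graph of maximum degree $N\geq1$, and put
$$K=\min\{\,2|E(\Gamma)|,\ 2N^2\,\}.$$
For every loxodromic $g\in A(\Gamma)$ there is a nonempty family of at most $K$ pairwise disjoint bi-infinite geodesics of $\Gamma^e$ which $g$ permutes cyclically. Hence every number in $\Spec(A(\Gamma))$ has denominator at most $K$, and $\lcm(1,\dots,K)$ is a common denominator.
\end{thmalpha}

In view of \cite{BSS}, one might expect the true bound to be linear in $N$. This is so for all the graphs covered by Genevois' bound.

\begin{thmalpha}[Theorem \ref{thm:squarefree} and Proposition \ref{prop:cycle}]\label{thm:B}
If $\Gamma$ has no induced $4$-cycle, then Theorem \ref{thm:A} holds with $K=N+1$. For every even $N\geq 2$, the denominator $N+1$ occurs for some such graph.
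\end{thmalpha}

For instance, the spectrum of the pentagon contains $10/3$, so the bound $N$ of \cite{BSS} does not extend to girth $5$. For odd $N\geq 3$, the graphs of \cite[Section 6.3]{BSS} give the denominator $N$.

For general graphs the linear bound is false, and the quadratic order of Theorem \ref{thm:A} is the correct one.

\begin{thmalpha}[Proposition \ref{prop:quadratic}]\label{thm:C}
For every $r\geq 2$ there is a connected graph $\Gamma_r$, with $16r$ vertices and maximum degree at most $5r$, such that $\Spec(A(\Gamma_r))$ contains $7+1/q$ for every integer $q$ with $1\leq q\leq r^2$.
\end{thmalpha}

Since $\Gamma_r$ has at most $40r^2$ edges, both terms in the definition of $K$ are optimal up to a constant factor. We do not determine the best constants. Theorems \ref{thm:A} and \ref{thm:C}, together with Chebyshev's estimate $\log\lcm(1,\dots,K)=\Theta(K)$, give the following.

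\begin{thmalpha}\label{thm:D}
Let $\Gamma$ range over the connected graphs with at most $n$ vertices, where $n\geq32$. The largest denominator occurring in $\Spec(A(\Gamma))$ lies between $\lfloor n/16\rfloor^2$ and $n(n-1)$. The largest value of the least common denominator of $\Spec(A(\Gamma))$ is $e^{\Theta(n^2)}$.
\end{thmalpha}

All these statements about spectra hold for graph products of arbitrary nontrivial groups, including right-angled Coxeter groups; see Proposition \ref{prop:graphproduct}.

Let us describe the proof of Theorem \ref{thm:A}. By \cite{BSS,Gen}, some power $g^m$ has a geodesic axis, and we take $m$ minimal. As in the arguments of Delzant, Bowditch and \cite[Section 3]{BSS}, minimality restricts how the $m$ translates of the axis can meet. We do not try to confine these translates to a subgraph of bounded width. Instead we record the time at which each of them passes each letter of the periodic word of $g$, and we show that all of them stay within less than one step of a single clock. Cutting the word at one instant of this clock attaches a join in $\Gamma$ to each translate. These joins are pairwise distinct, and they fall into a small number of chains, each of length at most $N$.

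Section \ref{sec:prelim} collects background, and Section \ref{sec:schedule} encodes periodic paths by words. Section \ref{sec:general} proves Theorem \ref{thm:A}, Section \ref{sec:squarefree} treats graphs without induced $4$-cycles, and Section \ref{sec:examples} contains the examples.

\section{Preliminary}\label{sec:prelim}

From now on $\Gamma$ is a finite connected simplicial graph with at least two vertices.

\subsection{Right-angled Artin group}

We write $u\sim v$ if the vertices $u$ and $v$ are adjacent; in particular $v\not\sim v$. Put $\lk(v)=\{u\mid u\sim v\}$, $\st(v)=\lk(v)\cup\{v\}$ and $\deg(v)=|\lk(v)|$. For a nonempty set $S$ of vertices, put $\lk(S)=\bigcap_{v\in S}\lk(v)$.

The group $A(\Gamma)$ has generating set $V(\Gamma)$ and one relation $[u,v]=1$ for each pair $u\sim v$. A word is \emph{cyclically reduced} if no shorter word represents a conjugate element. We use the following standard facts.

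\begin{lem}[Servatius \cite{Ser}; see also {\cite[Section 2]{CGW}}]\label{lem:standard}
\mbox{}
\begin{enumerate}
\item The centralizer of a vertex $v$ is $\langle\st(v)\rangle$.
\item Positive words, and powers of cyclically reduced words, are cyclically reduced.
\item Let $w$ be cyclically reduced, and let $w'$ represent a conjugate of $w$. Then $w'$ can be turned into $w$ by cyclic permutations, exchanges of two consecutive letters whose generators are adjacent, and deletions of subwords $xx^{-1}$.
\end{enumerate}
\end{lem}

\subsection{Extension graph}

The vertices of $\Gamma^e$ are the conjugates in $A(\Gamma)$ of the vertices of $\Gamma$. Two distinct vertices are adjacent when they commute, and $d$ denotes the edge metric. We use the left action $f\cdot y=fyf^{-1}$. The right action used in \cite{KK14,BSS} differs from it by inversion and gives the same lengths. Each vertex of $\Gamma^e$ is conjugate to exactly one vertex of $\Gamma$, which we call its \emph{label}. The next description of edges is well known from \cite{KK13,KK14}.

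\begin{lem}\label{lem:neighbor}
For $f\in A(\Gamma)$ and $u\in V(\Gamma)$, the neighbors of $f\cdot u$ are the vertices $ff'\cdot v$ with $f'\in\langle\st(u)\rangle$ and $v\in\lk(u)$.
\end{lem}

\begin{proof}
These vertices are adjacent to $ff'\cdot u=f\cdot u$. For the converse we may assume $f=1$. A neighbor $y=f''\cdot v$ of $u$ lies in $\langle\st(u)\rangle$. Apply the retraction $A(\Gamma)\to\langle\st(u)\rangle$ that kills the other generators. It shows that $v\in\st(u)$ and $y=f'\cdot v$, where $f'$ is the image of $f''$. Finally $v\neq u$, because $y\neq u$.
\end{proof}

\subsection{The period of a loxodromic}

The triangle inequality gives
\begin{equation}\label{eq:basic}
d(y,g^k\cdot y)\geq k\,\tau(g)
\end{equation}
for every vertex $y$ and every $k\geq 1$. The following theorem says that equality is attained.

\begin{thm}[Baik--Seo--Shin {\cite[Sections 3 and 4]{BSS}}, Genevois {\cite[Theorem 1.1]{Gen}}]\label{thm:axis}
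Every loxodromic of $A(\Gamma)$ has a positive power which acts as a translation on a bi-infinite geodesic of $\Gamma^e$.
\end{thm}

\begin{defn*}[Period]
The \emph{period} $m(g)$ of a loxodromic $g$ is the least $m\geq1$ such that $d(y,g^m\cdot y)=m\,\tau(g)$ for some vertex $y$ of $\Gamma^e$.
\end{defn*}

The denominator of $\tau(g)$ divides $m(g)$, so our task is to bound $m(g)$.

\section{Schedules}\label{sec:schedule}

By Lemma \ref{lem:neighbor}, paths in $\Gamma^e$ correspond to products of elements supported in stars, a point of view used in \cite{KK14,LL2}. In this section we give a periodic version of this correspondence which keeps track of individual letters.

Let $w=x_0\cdots x_{p-1}$ be a nonempty word representing $g\in A(\Gamma)$. Extend it by $x_{i+p}=x_i$ to all \emph{positions} $i\in\Z$, and let $a_i\in V(\Gamma)$ be the generator with $x_i=a_i^{\pm1}$. Let $\preceq$ be the partial order on $\Z$ generated by
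$$i\preceq j\quad\text{whenever } i<j \text{ and } a_i\not\sim a_j .$$
This is the heap of the bi-infinite word, in the sense of Viennot \cite{Vie}. Incomparable positions carry adjacent generators, and $i\preceq i+p$ for all $i$.

A \emph{cut} is a subset of $\Z$ which is downward closed for $\preceq$, contains all sufficiently negative integers, and is bounded above. For a finite set $F\subset\Z$, let $x_F$ be the product of the letters $x_i$, $i\in F$, in increasing order of $i$. Define $\pi_i\in A(\Gamma)$ for $i\in\Z$ by $\pi_0=1$ and $\pi_{i+1}=\pi_ix_i$. For a cut $I$ put
$$\pi(I)=\pi_b\,x_{I\cap[b,\infty)},$$
where $b$ is any integer such that $I$ contains all $i<b$. Finally, let $z_i$ be the vertex $\pi_i\cdot a_i$ of $\Gamma^e$. We have $\pi_{i+p}=g\pi_i$, and so $z_{i+p}=g\cdot z_i$.

\begin{lem}\label{lem:cut}
Let $I$ and $J$ be cuts.
\begin{enumerate}
\item $\pi(I+p)=g\,\pi(I)$.
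\item If $I\subseteq J$, then $\pi(J)=\pi(I)\,x_{J\setminus I}$.
\item If $a_i\in\st(v)$ for all $i$ in the symmetric difference of $I$ and $J$, then $\pi(I)\cdot v=\pi(J)\cdot v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $\pi_{b+p}=g\pi_b$. If $i<j$ with $i\notin I$ and $j\in I$, then $a_i\sim a_j$. So the letters indexed by $J\setminus I$ can be moved to the right of those indexed by $I$, which gives (2). For (3), apply (2) to the inclusions of the cut $I\cap J$ in $I$ and in $J$.
\end{proof}

\begin{defn*}[Schedule]
Let $m$ and $\ell$ be positive integers. An \emph{$(m,\ell)$-schedule} for $w$ consists of a sequence $(v_s)_{s\in\Z}$ of vertices of $\Gamma$, with $v_s\sim v_{s+1}$ and $v_{s+\ell}=v_s$, and a map $t\colon\Z\to\Z$ such that
\begin{itemize}
\item[(S1)] $t(i+mp)=t(i)+\ell$ for all $i$;
\item[(S2)] $a_i\in\st(v_{t(i)})$ for all $i$;
\item[(S3)] $t(i)\leq t(j)$ whenever $i\preceq j$.
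\end{itemize}
\end{defn*}

We think of $t(i)$ as the time at which the walk $(v_s)$ passes the letter $x_i$. Condition (S3) says exactly that $a_i\sim a_j$ whenever $i<j$ and $t(i)>t(j)$.

\begin{prop}\label{prop:topath}
Given an $(m,\ell)$-schedule for $w$, put $I_s=\{i\mid t(i)<s\}$ and $y_s=\pi(I_s)\cdot v_s$. Then the following hold.
\begin{enumerate}
\item $y_s=\pi(J)\cdot v_s$ for every cut $J$ with $I_s\subseteq J\subseteq I_{s+1}$.
\item The sequence $(y_s)_{s\in\Z}$ is a path in $\Gamma^e$, and $y_{s+\ell}=g^m\cdot y_s$.
\item $d(z_i,y_{t(i)})\leq1$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Each $I_s$ is a cut by (S1) and (S3). Part (1) follows from (S2) and Lemma \ref{lem:cut}(3). In particular $\{y_s,y_{s+1}\}$ is the image of the edge $\{v_s,v_{s+1}\}$ under $\pi(I_{s+1})$. Together with $I_{s+\ell}=I_s+mp$, this gives (2).

For (3), let $s=t(i)$, and consider the cut $J=I_s\cup\{j\in I_{s+1}\mid j<i\}$. A position $j$ in the symmetric difference of $J$ and the cut $\{j\mid j<i\}$ satisfies either $j>i$ and $t(j)<t(i)$, or $j<i$ and $t(j)>t(i)$. In both cases $a_j\sim a_i$. Hence $z_i=\pi(J)\cdot a_i$. Since $y_s=\pi(J)\cdot v_s$ and $a_i\in\st(v_s)$, the claim follows.
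\end{proof}

\begin{prop}\label{prop:toschedule}
Suppose that $w$ is cyclically reduced. If some vertex $y$ is joined to $g^m\cdot y$ by a path of length $\ell\geq1$, possibly with backtracking, then $w$ has an $(m,\ell)$-schedule.
\end{prop}

\begin{proof}
Let $v_0,\dots,v_\ell=v_0$ be the labels along the path, extended periodically, and write $y=f\cdot v_0$. By Lemmas \ref{lem:neighbor} and \ref{lem:standard}(1), we have $g^mf=ff_0\cdots f_\ell$ with $f_s\in\langle\st(v_s)\rangle$. So $g^m$ is conjugate to $(f_\ell f_0)f_1\cdots f_{\ell-1}$. Write this product as a word $w'=w_0\cdots w_{\ell-1}$, where $w_s$ is a word on $\st(v_s)$. Giving the time $s$ to the letters of $w_s$, and extending by (S1), defines a $(1,\ell)$-schedule for $w'$.

Now turn $w'$ into $w^m$ by the moves of Lemma \ref{lem:standard}(3). Perform each move periodically on the bi-infinite word, and let every surviving letter keep its time. A move changes the relative order of two surviving letters only if their generators are adjacent. So we have a $(1,\ell)$-schedule at every stage. A $(1,\ell)$-schedule for $w^m$ is an $(m,\ell)$-schedule for $w$.
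\end{proof}

\begin{cor}\label{cor:inf}
If $w$ is cyclically reduced, then $\tau(g)$ is the infimum of $\ell/m$ over all $(m,\ell)$-schedules for $w$.
\end{cor}

\begin{proof}
Every schedule has $\ell\geq m\tau(g)$, by Proposition \ref{prop:topath}(2) and \eqref{eq:basic}. Conversely, fix a vertex $y$. For every $m$, Proposition \ref{prop:toschedule} gives a schedule with $\ell=d(y,g^m\cdot y)+2$. Let $m\to\infty$.
\end{proof}

\section{Discrete length spectrum: general case}\label{sec:general}

In this section we prove Theorem \ref{thm:A}. Fix a loxodromic $g$. After conjugation, we may assume that it is represented by a cyclically reduced word $w$ of length $p$. Put
$$\tau=\tau(g),\qquad m=m(g),\qquad \ell=m\tau .$$
By Proposition \ref{prop:toschedule}, the word $w$ has an $(m,\ell)$-schedule. We fix one, and let $(y_s)$ be the path of Proposition \ref{prop:topath}. This path is a geodesic, since $d(y_s,y_{s+j\ell})\geq j\ell$ for all $s$ and all $j\geq 1$ by \eqref{eq:basic}.

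\subsection{The translates of the axis}

For $k\in\Z$, let $L_k$ be the geodesic $(g^{-k}\cdot y_s)_{s\in\Z}$, and give its vertex $g^{-k}\cdot y_s$ the \emph{height} $s-k\tau$. The geodesic $L_k$ and the heights along it depend only on $k$ modulo $m$.

\begin{lem}\label{lem:height}
The geodesics $L_0,\dots,L_{m-1}$ are pairwise disjoint. If two adjacent vertices lie on two different ones, then their heights differ by less than $1$.
\end{lem}

\begin{proof}
Suppose that $m\nmid k$ and that $D=d(y_s,g^k\cdot y_{s'})$ is at most $1$. Both assertions follow if we show $|s'+k\tau-s|<D$. Since $(s,s',k)$ may be replaced by $(s',s,-k)$, it suffices to show $s'+k\tau-s<D$.

Replacing $(k,s')$ by $(k+jm,s'-j\ell)$ changes neither the vertex $g^k\cdot y_{s'}$ nor the number $s'+k\tau$. Whenever $k>0$ and $s'\leq s$, we have
\begin{equation}\label{eq:loop}
k\tau\leq d(y_{s'},g^k\cdot y_{s'})\leq s-s'+D .
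\end{equation}
Taking $j$ large, we obtain $s'+k\tau-s\leq D$. Suppose that equality holds, and now normalize so that $0<k<m$. Then $s'-s=D-k\tau<1$, so $s'\leq s$. Thus \eqref{eq:loop} applies and gives $d(y_{s'},g^k\cdot y_{s'})=k\tau$. This contradicts the minimality of $m$.
\end{proof}

\subsection{A common clock}

Put
$$t_k(i)=t(i+kp)-k\tau .$$
By (S1), the function $t_k$ depends only on $k$ modulo $m$. It is order-preserving for $\preceq$, and $t_k(i+p)=t_{k+1}(i)+\tau$. The number $t_k(i)$ is the height of a vertex of $L_k$, and by (S2) the star of the label of that vertex contains $a_i$.

\begin{lem}\label{lem:sync}
For all $k$, $k'$ and $i$, we have $|t_k(i)-t_{k'}(i)|<2$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove $t_k(i)-t_{k'}(i)>-2$. This is clear if $k\equiv k'\pmod m$, so we may assume that $n=k-k'$ satisfies $0<n<m$. Put $j=i+k'p$. Since $j\preceq j+np$, we have $t(j)\leq t(j+np)$. The minimality of $m$ and Proposition \ref{prop:topath}(3) give
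$$n\tau<d(z_j,g^n\cdot z_j)=d(z_j,z_{j+np})\leq t(j+np)-t(j)+2 .$$
As $t_k(i)-t_{k'}(i)=t(j+np)-t(j)-n\tau$, the lemma follows.
\end{proof}

Define the \emph{clock} $h\colon\Z\to\R$ by
$$h(i)=\tfrac12\Bigl(\min_k t_k(i)+\max_k t_k(i)\Bigr).$$
Then $h$ is order-preserving for $\preceq$, and $h(i+p)=h(i)+\tau$. By Lemma \ref{lem:sync},
\begin{equation}\label{eq:clock}
|t_k(i)-h(i)|<1\quad\text{for all $k$ and $i$.}
\end{equation}
For $\sigma\in\R$, the set $J_\sigma=\{i\mid h(i)<\sigma\}$ is a cut, and $J_{\sigma+\tau}=J_\sigma+p$. This one increasing family of cuts describes all the geodesics $L_k$.

\begin{lem}\label{lem:position}
If a vertex of $L_k$ has height $\sigma$ and label $u$, then it equals $\pi(J_\sigma)\cdot u$.
\end{lem}

\begin{proof}
For $s\in\Z$, inequality \eqref{eq:clock} for $t_0=t$ gives $I_s\subseteq J_s\subseteq I_{s+1}$. So $y_s=\pi(J_s)\cdot v_s$ by Proposition \ref{prop:topath}(1). By Lemma \ref{lem:cut}(1), we get $g^{-k}\cdot y_s=\pi(J_{s-k\tau})\cdot v_s$.
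\end{proof}

\subsection{The join attached to a geodesic}\label{subsec:join}

Fix a value $c$ taken by $h$. Let $i_0$ be the smallest integer with $h(i_0)=c$, and put $a=a_{i_0}$ and $o=\pi(J_c)$.

For $0\leq k<m$, let $P_k$ and $Q_k$ be the consecutive vertices of $L_k$ whose heights $\sigma_k$ and $\sigma_k+1$ satisfy $\sigma_k\leq c<\sigma_k+1$. Let $u_k$ and $u_k'$ be their respective labels, so that $u_k\sim u_k'$. By \eqref{eq:clock}, every position $i\in J_{\sigma_k+1}\setminus J_{\sigma_k}$ satisfies
\begin{equation}\label{eq:two}
\bigl(t_k(i)=\sigma_k\text{ and }a_i\in\st(u_k)\bigr)\quad\text{or}\quad
\bigl(t_k(i)=\sigma_k+1\text{ and }a_i\in\st(u_k')\bigr).
\end{equation}
This applies in particular to $i_0$. Define
\begin{align*}
F_k&=\{\,i\in J_c\mid j\preceq i\text{ for some }j\notin J_{\sigma_k}\text{ with }a_j\notin\st(u_k)\,\},\\
F_k'&=\{\,i\notin J_c\mid i\preceq j\text{ for some }j\in J_{\sigma_k+1}\text{ with }a_j\notin\st(u_k')\,\}.
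\end{align*}
Then $F_k\subseteq J_c\setminus J_{\sigma_k}$ and $F_k'\subseteq J_{\sigma_k+1}\setminus J_c$. In each definition, the position $j$ and all positions between $i$ and $j$ for $\preceq$ also belong to the set being defined. Finally, put
$$X_k=\{u_k\}\cup\{a_i\mid i\in F_k\},\qquad Y_k=\{u_k'\}\cup\{a_i\mid i\in F_k'\}.$$

\begin{lem}\label{lem:join}
For each $k$, the following hold.
\begin{enumerate}
\item $P_k=o\,x_{F_k}^{-1}\cdot u_k$ and $Q_k=o\,x_{F_k'}\cdot u_k'$. In particular, $o^{-1}\cdot P_k\in\langle X_k\rangle$ and $o^{-1}\cdot Q_k\in\langle Y_k\rangle$.
\item $t_k=\sigma_k+1$ on $F_k$, and $t_k=\sigma_k$ on $F_k'$.
\item Every vertex of $X_k$ is adjacent to every vertex of $Y_k$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the index $k$, except from $t_k$.

(1) The set $J_c\setminus F$ is a cut containing $J_\sigma$, and all its positions outside $J_\sigma$ carry generators in $\st(u)$. By Lemmas \ref{lem:position} and \ref{lem:cut},
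$$P=\pi(J_\sigma)\cdot u=\pi(J_c\setminus F)\cdot u=o\,x_F^{-1}\cdot u .$$
Similarly, $J_c\cup F'$ is a cut contained in $J_{\sigma+1}$, and the remaining positions of $J_{\sigma+1}$ carry generators in $\st(u')$. So $Q=\pi(J_c\cup F')\cdot u'=o\,x_{F'}\cdot u'$.

(2) Let $i\in F$, and let $j\preceq i$ be as in the definition of $F$. By \eqref{eq:two} we have $\sigma+1=t_k(j)\leq t_k(i)\leq\sigma+1$. The argument for $F'$ is symmetric.

(3) Let $i\in F$ and $i'\in F'$. Part (2) excludes $i\preceq i'$, and $i'\preceq i$ is impossible because $J_c$ is a cut. So $a_i\sim a_{i'}$.

By (2) and \eqref{eq:two}, we have $a_i\in\st(u')$ for all $i\in F$. Suppose that $a_i=u'$ for some $i\in F$. There are positions $j=j_0<\dots<j_n=i$ in $F$ such that $a_j\notin\st(u)$ and consecutive terms carry non-adjacent generators. The only vertex of $\st(u')$ not adjacent to $u'$ is $u'$ itself. Going backwards along the sequence, we find $a_j=u'\in\st(u)$, a contradiction. So $a_i\sim u'$ for all $i\in F$. Symmetrically, $u\sim a_{i'}$ for all $i'\in F'$. Since $u\sim u'$, this proves (3).
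\end{proof}

\begin{lem}\label{lem:distinct}
The sets $\lk(X_0),\dots,\lk(X_{m-1})$ are nonempty and pairwise distinct. The same holds for $\lk(Y_0),\dots,\lk(Y_{m-1})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:join}(3), we have $Y_k\subseteq\lk(X_k)$ and $X_k\subseteq\lk(Y_k)$, so the sets are nonempty. Let $k\neq k'$, named so that $\sigma_k\leq\sigma_{k'}$. If $\lk(X_k)=\lk(X_{k'})$ or $\lk(Y_k)=\lk(Y_{k'})$, then every vertex of $X_k$ is adjacent to every vertex of $Y_{k'}$. By Lemma \ref{lem:join}(1), the elements $P_k$ and $Q_{k'}$ then commute, so they are equal or adjacent in $\Gamma^e$. But their heights differ by $\sigma_{k'}+1-\sigma_k\geq1$. This contradicts Lemma \ref{lem:height}.
\end{proof}

\begin{prop}\label{prop:count}
Let $u$ be a vertex of $\Gamma$. There are at most $\deg(u)$ indices $k$ with $u_k=u$, and at most $\deg(u)$ indices $k$ with $u_k'=u$.
\end{prop}

\begin{proof}
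Suppose that $u_k=u_{k'}=u$ and $\sigma_k\leq\sigma_{k'}$. Then $J_{\sigma_k}\subseteq J_{\sigma_{k'}}$, so $F_{k'}\subseteq F_k$ and $X_{k'}\subseteq X_k$. Hence the sets $\lk(X_k)$ with $u_k=u$ are totally ordered by inclusion. By Lemma \ref{lem:distinct} they are distinct nonempty subsets of $\lk(u)$, so there are at most $\deg(u)$ of them. In the same way, $u_k'=u_{k'}'$ and $\sigma_k\leq\sigma_{k'}$ imply $Y_k\subseteq Y_{k'}$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:height}, the element $g$ cyclically permutes the $m$ pairwise disjoint geodesics $L_0,\dots,L_{m-1}$. Also $\tau=\ell/m$ with $\ell\in\Z$. So it remains to show $m\leq K$. Proposition \ref{prop:count} gives
$$m\leq\sum_{u\in V(\Gamma)}\deg(u)=2|E(\Gamma)| .$$
Next, \eqref{eq:two} for $i_0$ shows that $a\in\st(u_k)\cup\st(u_k')$ for every $k$. As $u_k\sim u_k'$, at least one of $u_k$ and $u_k'$ lies in $\lk(a)$. Using Proposition \ref{prop:count} again, we obtain
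\[
m\leq2\sum_{u\in\lk(a)}\deg(u)\leq2N^2 .\qedhere
\]
\end{proof}

\subsection{Graph products}

Let $G$ be the graph product over $\Gamma$ of nontrivial groups $G_v$, and let $G_S$ be the subgroup generated by the $G_v$ with $v\in S$. Following \cite{Gen}, let $G$ act on the graph whose vertices are the conjugates of the vertex groups, two of them being adjacent when they are distinct and commute elementwise. Write $\Spec(G)$ for the set of asymptotic translation lengths of this action. When every $G_v$ is infinite cyclic, this is the action of $A(\Gamma)$ on $\Gamma^e$.

\begin{prop}\label{prop:graphproduct}
We have $\Spec(G)=\Spec(A(\Gamma))$.
\end{prop}

\begin{proof}
The normalizer of $G_v$ is $G_{\st(v)}$ by \cite[Proposition 3.13]{AM}, so the proof of Lemma \ref{lem:neighbor} applies to $G$. Hence $d(G_u,fG_uf^{-1})$ is the least $\ell$ for which there is a walk $u=v_0\sim\dots\sim v_\ell=u$ with $f\in G_{\st(v_0)}\cdots G_{\st(v_\ell)}$.

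Call a nontrivial element of a vertex group a syllable. A product of syllables is \emph{reduced} if no two syllables from the same $G_v$ are separated only by syllables from groups indexed by $\lk(v)$. By the normal form theorem \cite{Gre,HM}, any product can be turned into any reduced product for the same element by exchanging consecutive syllables from adjacent vertex groups, and by merging or cancelling consecutive syllables from the same vertex group. So a reduced product lies in $G_{\st(v_0)}\cdots G_{\st(v_\ell)}$ if and only if such exchanges can arrange it into $\ell+1$ consecutive blocks supported in these stars. Thus $d(G_u,fG_uf^{-1})$ depends only on $u$ and on the sequence of vertices underlying a reduced product for $f$.

Let $g=s_1\cdots s_p$ be loxodromic, with the fewest syllables in its conjugacy class. We claim that every power of this product is reduced. Otherwise, two syllables from some $G_v$ are separated only by syllables indexed by $\lk(v)$, and they are at most $p$ places apart. If they are fewer than $p$ places apart, then a cyclic permutation of $g$ can be shortened. If they are exactly $p$ places apart, then $g\in G_{\st(v)}$ fixes a vertex. Both are impossible.

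Now replace each $s_i$ by a syllable at the same vertex in another graph product over $\Gamma$. All the distances $d(G_u,g^nG_ug^{-n})$ are unchanged, and so is $\tau(g)$. Hence the spectrum does not depend on the vertex groups.
\end{proof}

\section{Discrete length spectrum: no induced 4-cycle}\label{sec:squarefree}

In this section we prove the upper bound of Theorem \ref{thm:B}. When $\Gamma$ has no induced $4$-cycle, one side of each join of Lemma \ref{lem:join} is a single vertex. This forces all the geodesics $L_k$ through one star in one copy of $\Gamma$.

\begin{thm}\label{thm:squarefree}
Suppose that $\Gamma$ has maximum degree $N$ and no induced $4$-cycle. Then $m(g)\leq N+1$ for every loxodromic $g\in A(\Gamma)$. Consequently, Theorem \ref{thm:A} holds for $\Gamma$ with $K=N+1$.
\end{thm}

\begin{proof}
We keep the notation of Section \ref{subsec:join}. The geodesics $L_k$ are pairwise disjoint, so it suffices to show that each of them contains a vertex $o\cdot v$ with $v\in\st(a)$.

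Suppose first that $F_k'$ is empty. Then $Q_k=o\cdot u_k'$ by Lemma \ref{lem:join}(1). Moreover $u_k'\in\st(a)$, since otherwise $i_0$ would belong to $F_k'$.

Suppose now that $F_k'$ is nonempty. Then it contains a position $j$ with $a_j\notin\st(u_k')$. As $\Gamma$ has no induced $4$-cycle, the set $C=\lk(u_k')\cap\lk(a_j)$ is a clique. By Lemma \ref{lem:join}(3) it contains $X_k$. If $F_k$ were nonempty, then $X_k$ would contain both $u_k$ and a vertex outside $\st(u_k)$. So $F_k$ is empty, and $P_k=o\cdot u_k$.

It remains to show that $u_k\in\st(a)$. By \eqref{eq:two}, we may assume that $t_k(i_0)=\sigma_k+1$ and $a\in\st(u_k')$. Since $t_k(j)=\sigma_k$, we do not have $i_0\preceq j$; in particular $j\neq i_0$. If $j\preceq i_0$, then $j<i_0$ and $c\leq h(j)\leq h(i_0)=c$, contrary to the choice of $i_0$. So $i_0$ and $j$ are incomparable, and $a\sim a_j$. It follows that $a\neq u_k'$, and hence $a\in C$. The clique $C$ contains both $a$ and $u_k$, so $u_k\in\st(a)$.
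\end{proof}

\section{Examples}\label{sec:examples}

In this section we complete the proofs of Theorems \ref{thm:B} and \ref{thm:C}. All words below are positive, so Corollary \ref{cor:inf} applies to them. In each example we exhibit one schedule and then show that no schedule is faster.

\subsection{Powers of cycles}

Fix $k\geq1$ and put $n=4k+1$. Let $C_n^k$ be the graph on $\Z/n\Z$ in which two vertices are adjacent when they differ by one of $\pm1,\dots,\pm k$. Every vertex has degree $N=2k$.

This graph has no induced $4$-cycle. Indeed, since $n>4k$, a $4$-cycle lifts to a closed walk in $\Z$ with steps of size at most $k$. The two neighbors of the smallest term of this walk differ by less than $k$, so they are adjacent.

\begin{prop}\label{prop:cycle}
Let $g\in A(C_n^k)$ be the product of the generators $0,1,\dots,n-1$ in this order. Then
$$\tau(g)=\frac{2(4k+1)}{2k+1},$$
a fraction in lowest terms with denominator $N+1$.
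\end{prop}

\begin{proof}
Here $a_i$ is $i$ modulo $n$. Put $v_s=-ks$, and put $t(i)=2s$ when $|i-(2k+1)s|\leq k$. As $v_{2s}=(2k+1)s$ modulo $n$, this is a $(2k+1,2n)$-schedule. It gives the upper bound.

For the lower bound, consider any $(m,\ell)$-schedule. We have $i\preceq j$ whenever $j-i>k$, because $j-i$ is then a sum of integers in $[k+1,2k+1]$. The \emph{offset} of $i$ at time $s$ is the representative $e\in[0,4k]$ of $i-v_s$. Thus $a_i\notin\st(v_s)$ if and only if $k<e\leq3k$, and in that case $t(i)\neq s$.

Call $i$ an \emph{obstacle} at time $s$ if $t(i)>s$ and $k<e\leq3k$. Call it \emph{solid} if, in addition, $e\leq2k$ and $t(j)>s$ for all $j\geq i$. The \emph{weight} of a solid obstacle is $i$, and the weight of any other obstacle is
$$i+k+\tfrac12+\tfrac12\max\{2k+1-e,\,0\}.$$
We use the following observation. Suppose that $t(j)>s$ for all $j\geq i'$, and that the offset of $i'$ at time $s+1$ lies in $[k+1,2k]$. Then $i',\dots,i'+k$ are obstacles at time $s+1$, and every later position lies above $i'$ for $\preceq$. So $i'$ is a solid obstacle at time $s+1$.

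We claim that an obstacle $i$ at time $s$ yields an obstacle at time $s+1$ whose weight is larger by at most $k+\frac12$. Let $e$ and $e'$ be the offsets of $i$ at times $s$ and $s+1$. Then $|e'-e|\leq k$ and $1\leq e'\leq4k$. There are five cases.
\begin{enumerate}
\item If $i$ is solid and $e'\leq2k$, then $i+\max\{k+1-e',0\}$ is a solid obstacle at time $s+1$. Its weight is at most $i+k$.
\item If $i$ is solid and $e'>2k$, then $e'\leq3k$. So $i$ remains an obstacle, with weight $i+k+\frac12$.
\item If $i$ is not solid and $e'\leq k$, then $i+k+1$ is an obstacle at time $s+1$, with offset $e'+k+1\in[e+1,2k+1]$. The weight grows by at most $k+1-\frac12$.
\item If $i$ is not solid and $k<e'\leq3k$, then $i$ remains an obstacle. The weight grows by at most $k/2$.
\item If $i$ is not solid and $e'>3k$, put $i'=i+5k+2-e'$. Then $i+k<i'\leq i+2k+1$, and $i'$ has offset $k+1$ at time $s+1$. So $i'$ is a solid obstacle, of weight at most $(i+k+\frac12)+(k+\frac12)$.
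\end{enumerate}
This proves the claim.

Obstacles exist at time $0$, and the weight of an obstacle $i$ is at least $i$. So for every $s\geq0$ there is a position $i\leq(k+\frac12)s+O(1)$ with $t(i)>s$. By (S1) we have $t(i)=\ell i/(mn)+O(1)$. Letting $s\to\infty$, we obtain $\ell/m\geq n/(k+\frac12)$.
\end{proof}

\subsection{Quadratic denominators}

The graphs of \cite[Section 6.3]{BSS} contain a long path which winds many times around a short cycle of layers. Our construction keeps this idea and adds a second counter, stored in the position of a vertex of $\Gamma^e$ rather than in its label. A fast walk can run through the long path $r$ times, and the second counter drops by one at each restart.

\begin{prop}\label{prop:quadratic}
For each $r\geq2$, the graph $\Gamma_r$ defined below is connected, has $16r$ vertices, and has maximum degree at most $5r$. For each $q\in\{1,\dots,r^2\}$ there is $g_q\in A(\Gamma_r)$ with $\tau(g_q)=7+1/q$.
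\end{prop}

\subsubsection{Construction of $\Gamma_r$}

Every vertex has a \emph{layer} in $\Z/7\Z$, and some vertices also have a \emph{rank} in $\{1,\dots,r\}$. The vertices are the following.
\begin{itemize}
\item The \emph{path vertices} $c_1,\dots,c_{7r-1}$, where $c_i$ has layer $i$.
\item The \emph{ranked vertices}. These are $b_{j,\beta}$, of layer $j$ and rank $\beta$; $e_\epsilon$, of layer $1$ and rank $1$; and $f_\alpha$, of layer $6$ and rank $\alpha$. Here $j\in\Z/7\Z$ and $1\leq\alpha,\beta,\epsilon\leq r$.
\item One further vertex $\rho$, of layer $0$.
\end{itemize}
First draw the following edges.
\begin{itemize}
\item[(E1)] Join $c_i$ to $c_{i+1}$ for $1\leq i<7r-1$.
\item[(E2)] Join each ranked vertex of layer $j$ to all path vertices of layers $j-1$ and $j+1$.
\item[(E3)] Join each ranked vertex of layer $j$ to all ranked vertices of layer $j+1$ of strictly smaller rank.
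\item[(E4)] Join $\rho$ to all vertices of layer $6$ and to all $b_{0,\beta}$.
\end{itemize}
Then, for all $\alpha$ and $\epsilon$, delete the edges from $f_\alpha$ to layer $5$, and delete the edges from $e_\epsilon$ to those $c_i$ of layer $2$ with $i>7\epsilon$. The result is $\Gamma_r$. Along each edge the layer changes by $0$ or $\pm1$, and an edge inside a layer must contain $\rho$.

There are $(7r-1)+9r+1=16r$ vertices. Each of them is adjacent to a path vertex, so $\Gamma_r$ is connected. A path vertex has degree at most $4r+2$, and $\rho$ has degree $4r$. A ranked vertex is adjacent to at most $2r$ path vertices, at most $r-1$ vertices $b_{j,\beta}$, and at most $2r+1$ other vertices. So all degrees are at most $5r$.

Given $q$, write
$$q=r(\alpha-1)+\epsilon\qquad\text{with }1\leq\alpha,\epsilon\leq r,$$
and fix these values of $\alpha$ and $\epsilon$. Let $g_q$ be represented by the word obtained from
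$$(b_{0,1}\cdots b_{0,r})(b_{1,1}\cdots b_{1,r})\cdots(b_{6,1}\cdots b_{6,r})$$
by replacing $b_{1,1}$ with $e_\epsilon$ and $b_{6,\alpha}$ with $f_\alpha$. We index the positions of the bi-infinite word by pairs $(j,\beta)\in\Z\times\{1,\dots,r\}$ in lexicographic order. The letter at $(j,\beta)$ has layer $j$ and rank $\beta$. By the definition of the edges,
\begin{equation}\label{eq:grid}
(j,\beta)\preceq(j,\beta+1)\ \ (\beta<r),\qquad (j,\beta)\preceq(j+1,\beta),\qquad (j,r)\preceq(j+2,1).
\end{equation}

\subsubsection{Proof of Proposition \ref{prop:quadratic}}

By Corollary \ref{cor:inf}, it remains to prove the next two lemmas.

\begin{lem}\label{lem:upper}
The word for $g_q$ has a $(q,7q+1)$-schedule.
\end{lem}

\begin{proof}
For $0\leq j<7q$, write $j=7r\nu+i$ with $0\leq i<7r$, and put $\eta_j=\alpha-\nu$. The numbers $\eta_j$ are nonincreasing and lie in $[1,\alpha]$. If $\eta_j=1$, then $i<7\epsilon$. Define
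$$v_j=\begin{cases}b_{0,\eta_j}&\text{if }i=0,\\ c_i&\text{if }i>0,\end{cases}
\qquad\qquad
t(j,\beta)=\begin{cases}j-1&\text{if }\beta<\eta_j,\\ j+1&\text{if }\beta\geq\eta_j.\end{cases}$$
Put $v_{7q}=\rho$. Extend $(v_s)$ with period $7q+1$, and extend $t$ by $t(j+7q,\beta)=t(j,\beta)+7q+1$. Consecutive vertices $v_s$ are adjacent, and (S1) holds. Call a position $(j,\beta)$ with $0\leq j<7q$ \emph{early} if $\beta<\eta_j$, and \emph{late} otherwise.

The letter $f_\alpha$ is never early, since $\eta_j\leq\alpha$. The letter $e_\epsilon$ is late only when $\eta_j=1$, and then $v_{j+1}=c_{i+1}$ with $i+1\leq7\epsilon$. So the checks below use none of the deleted edges.

We check (S2). If $(j,\beta)$ is early, then $v_{j-1}$ is a path vertex of layer $j-1$, or is $b_{0,\eta_j}$ (when $i=1$), or is $\rho$ (when $j=0$). If $(j,\beta)$ is late, then $v_{j+1}$ is a path vertex of layer $j+1$, or is $b_{0,\eta_j-1}$ (when $i=7r-1$ and $j<7q-1$), or is $\rho$ (when $j=7q-1$). In these three cases, the required edge is given by (E2), (E3) and (E4), respectively.

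We check (S3). The positions with $0\leq j<7q$ have times in $[-1,7q]$, and those of later periods have times at least $7q$. So it suffices to consider two positions of this one period. Suppose that $(j,\beta)$ comes before $(j',\beta')$ and that $t(j,\beta)>t(j',\beta')$. Then $j'=j+1$, the first position is late, and the second is early. Hence $\beta'<\eta_{j+1}\leq\eta_j\leq\beta$, and the two letters are adjacent by (E3).
\end{proof}

\begin{lem}\label{lem:lower}
Every $(m,\ell)$-schedule for the word for $g_q$ satisfies $\ell/m\geq7+1/q$.
\end{lem}

\begin{proof}
\emph{Step 1: measuring the delay.}
By (S2), the layer of $v_{t(j,1)}$ is represented by a unique integer $\lambda_j\in\{j-1,j,j+1\}$. Put $\psi_j=t(j,1)-\lambda_j$. Then $\psi_{j+7m}=\psi_j+\ell-7m$.

We claim that $\psi_{j+1}\geq\psi_j$, and that in the case of equality every step of the walk between the times $t(j,1)$ and $t(j+1,1)$ raises the layer by $1$. Let $D=t(j+1,1)-t(j,1)$, which is nonnegative by \eqref{eq:grid}, and let $\mu=\lambda_{j+1}-\lambda_j$. Suppose that $\psi_{j+1}\leq\psi_j$, so that $0\leq D\leq\mu\leq3$. The changes of layer in these $D$ steps add up to an integer in $[-D,D]$ which is congruent to $\mu$ modulo $7$. This integer must be $\mu$. So $D=\mu$ and every change is $+1$, as claimed.

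We will show that
\begin{equation}\label{eq:delay}
\psi_{j+7q}\geq\psi_j+1\quad\text{whenever }j\equiv-3\pmod 7 .
\end{equation}
This gives $q(\ell-7m)=\psi_{7qm-3}-\psi_{-3}\geq m$, which is the lemma.

\smallskip
\emph{Step 2: a stretch without delay.}
Suppose that \eqref{eq:delay} fails. After shifting $j$ by a multiple of $7$ and shifting the time, we may assume that $\psi_j=0$ for $-3\leq j\leq7q-3$. By Step 1, the vertex $v_s$ has layer $s$ whenever $\lambda_{-3}\leq s\leq\lambda_{7q-3}$, and in particular for $-2\leq s\leq7q-4$.

For $-1\leq j\leq7q-5$, the relations \eqref{eq:grid} give $j-1\leq\lambda_j\leq t(j,\beta)\leq\lambda_{j+2}\leq j+3$. Comparing layers in (S2), we conclude that
\begin{equation}\label{eq:three}
t(j,\beta)\in\{j-1,j,j+1\}\qquad(-1\leq j\leq7q-5).
\end{equation}
For $-1\leq s\leq7q-5$, the vertex $v_s$ has neighbors in both layers $s-1$ and $s+1$. So it is none of $\rho,f_1,\dots,f_r$.

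\smallskip
\emph{Step 3: a decreasing potential.}
For $0\leq s\leq7q-6$, let $\theta_s$ be the least $\beta$ with $t(s,\beta)>s$, or $r+1$ if there is no such $\beta$. Define the integer
$$\Phi_s=\begin{cases}7r\beta&\text{if $v_s$ is a ranked vertex of rank $\beta$},\\ 7r\theta_s-i&\text{if }v_s=c_i.\end{cases}$$
If $v_s$ is a path vertex, then its star contains no ranked vertex of layer $s$, so $t(s,\beta)\neq s$ for all $\beta$. We show that $\Phi_{s+1}<\Phi_s$ for $0\leq s<7q-6$.
\begin{enumerate}
\item If $v_s$ and $v_{s+1}$ are both ranked, then the rank decreases by (E3).
\item Suppose that $v_s=c_i$ and $v_{s+1}=c_{i+1}$. If $t(s,\beta)>s$, then $t(s+1,\beta)\geq s+1$ by \eqref{eq:grid}, and equality is impossible. So $\theta_{s+1}\leq\theta_s$, and $\Phi_{s+1}<\Phi_s$.
\item Suppose that $v_s$ has rank $\beta$ and $v_{s+1}=c_i$. The letter at $(s+1,\beta)$ lies in neither $\st(v_s)$ nor $\st(v_{s+1})$, so its time is $s+2$ by \eqref{eq:three}. Hence $\theta_{s+1}\leq\beta$, and $\Phi_{s+1}\leq7r\beta-i<\Phi_s$.
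\item Suppose that $v_s=c_i$ and $v_{s+1}$ has rank $\beta$. The letter at $(s,\beta)$ lies in neither $\st(v_s)$ nor $\st(v_{s+1})$, so its time is $s-1$. Hence $\theta_s\geq\beta+1$, and $\Phi_s\geq7r(\beta+1)-i>\Phi_{s+1}$.
\end{enumerate}
Therefore $\Phi_0-\Phi_{7q-6}\geq7q-6$.

\smallskip
\emph{Step 4: the two ends.}
The letter at $(-1,\alpha)$ is $f_\alpha$. All its neighbors have layer $0$, and $v_{-1}\neq f_\alpha$. So \eqref{eq:three} gives $t(-1,\alpha)=0$ and $v_0\sim f_\alpha$. If $v_0$ is ranked, then its rank is less than $\alpha$. If $v_0=c_i$, then $i\geq7$. In this case $t(0,\alpha)\geq t(-1,\alpha)=0$ and $t(0,\alpha)\neq0$, so $\theta_0\leq\alpha$. In both cases,
$$\Phi_0\leq7r\alpha-7 .$$

Now let $s=7q-6$, so that the letter at $(s,1)$ is $e_\epsilon$. If $v_s$ is ranked, or if $\theta_s\geq2$, then $\Phi_s\geq7r$. Otherwise $v_s=c_i$ and $t(s,1)=s+1$, so $v_{s+1}$ is a neighbor of $e_\epsilon$ in layer $2$. All such neighbors are path vertices of index at most $7\epsilon$. Hence $v_{s+1}=c_{i+1}$ and $i<7\epsilon$. In all cases,
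$$\Phi_{7q-6}>7r-7\epsilon .$$
These two bounds give $\Phi_0-\Phi_{7q-6}<7r(\alpha-1)+7\epsilon-7=7q-7$. This contradicts Step 3, and so \eqref{eq:delay} holds.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} give $\tau(g_q)=7+1/q$. This proves Proposition \ref{prop:quadratic}, and with it Theorem \ref{thm:C}.

\end{document}
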